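# Order-preserving couplings and cutoff of the Metropolis algorithm for hard rods on a ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the mixing time of the reversible local Metropolis algorithm for $N$ hard rods on a ring. At every density, and for every symmetric unimodal step law with exponential tails, the process has cutoff in total variation at time $N^2\log N/(8\pi^2D)$, where $D$ is an explicit integral of the step law. One unit of time corresponds to $N$ attempted moves, so this proves the $N^3\log N$ law found numerically by Kapfer and Krauth. The main tool is a comparison with the heat equation: a local equilibrium measure, given a small drift, is almost a supersolution for the stochastic order. As an application we identify the asymptotically fastest step law in this class.

## 1. Introduction

### 1.1. Hard rods, generator, mixing time

Consider $N$ non-overlapping rods on a circle. After removing the lengths of the rods and taking the mean free gap as the unit, they become $N$ ordered points on a circle of length $N$. We shall need rings of other sizes, so let

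$$\Omega_{M,\rho}=\{x\in\mathbb R^{\mathbb Z}:\ x_i\le x_{i+1},\ x_{i+M}=x_i+\rho M\ \text{ for all }i\},$$

ordered coordinatewise. The *gaps* $g_i=x_i-x_{i-1}$ and the *heights* $u_i=x_i-\rho i$ are $M$-periodic. We write $\bar u$ for the average height, $\|u\|=\max_i|u_i|$ and $\operatorname{osc}u=\max u-\min u$. The oscillation depends only on the gaps.

Throughout the paper the step law satisfies

**(H)** *$p$ is an even probability density on $\mathbb R$, nonincreasing on $\mathbb R_+$, with $p(s)\le Ce^{-c|s|}$.*

In the Metropolis algorithm [14], each particle proposes at rate one a displacement of law $p$. The proposal is rejected if the particle would cross a neighbour. The generator is

$$\mathcal LF(x)=\sum_{i=1}^M\int_{-g_i}^{g_{i+1}}p(s)\,[F(x+se_i)-F(x)]\,ds,\tag{1.1}$$

where $e_i$ is the indicator of $i+M\mathbb Z$. It is bounded and symmetric with respect to Lebesgue measure. We denote its semigroup by $P_t$. The gaps form a Markov process, reversible for the uniform law $\mu$ on the simplex $\{g\ge0:\sum_{i=1}^M g_i=\rho M\}$. Moreover

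$$\mathcal Lx_i=\varphi(g_{i+1})-\varphi(g_i),\qquad \varphi(g)=\int_0^g s\,p(s)\,ds,\tag{1.2}$$

so $\bar u(t)$ is a martingale.

As in [9, 12, 16], we disregard global rotations. For $M=N$ and $\rho=1$, put

$$d_N(t)=\sup_{x}\|\mathbb P_x(g(t)\in\cdot)-\mu\|_{TV},\qquad t_{\rm mix}(\varepsilon)=\inf\{t: d_N(t)\le\varepsilon\}.$$

### 1.2. The heat-bath and lattice cases

In the heat-bath algorithm a particle is resampled uniformly between its neighbours. Randall and Winkler showed that it needs order $N^3\log N$ moves on an interval [15], and between $N^3$ and $N^3\log N$ moves on a circle [16]. Caputo, Labbé and Lacoin [1] proved cutoff on the interval. On the discrete circle, cutoff was proved by Lacoin [11] for the exclusion process and by Defant [5] for adjacent transpositions. See [8] for exclusion on more general graphs. In these models the mean profile solves a linear equation, a fact exploited since Wilson [17].

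For the Metropolis algorithm the flux $\varphi$ in (1.2) is nonlinear. It is bounded at infinity and vanishes to second order at zero. The mean profile therefore obeys no closed equation, and diffusion degenerates at both large and small gaps. Diaconis, Lebeau and Michel [6] treated a fixed number of hard spheres with step size tending to zero.

For large $N$, Kapfer and Krauth [9] found by simulation that $N^3\log N$ moves are needed on the ring. Lei and Krauth [12] recorded that no rigorous mixing result was available. We know of no later proof.

### 1.3. Objective of the paper

Three questions arise. Is the order $N^3\log N$ correct, from the worst initial configuration? Is there a cutoff, and where? Which step law is the fastest?

Define

$$D(\rho)=\rho^{-2}\int_0^\infty s^2p(s)e^{-s/\rho}\,ds,\qquad D=D(1).$$

We prove in Theorem 6.1 that, for every $\varepsilon\in(0,1)$,

$$t_{\rm mix}(\varepsilon)=(1+o(1))\,\frac{N^2\log N}{8\pi^2D}.\tag{1.3}$$

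This answers the first two questions. Since $D$ is linear in $p$, it also answers the third within the class (H). We work in continuous time, and we do not determine the width of the cutoff window.

### 1.4. Organization of the paper

Section 2 constructs two order-preserving couplings and collects equilibrium estimates. Section 3 compares the process with the heat equation when it starts below a smooth profile. Section 4 removes the smoothness assumption and shows that the oscillation decays at the rate of the first Fourier mode. In Section 5 we couple a configuration of oscillation about $\sqrt N$ with equilibrium. Section 6 contains the cutoff theorem and examples.

We always have $\rho\in[1,41]$. The constants $C,c>0$ depend only on $p$ and may change from line to line.

## 2. Order-preserving couplings and equilibrium estimates

### 2.1. Two couplings

**Lemma 2.1.** *There is a map $\Gamma(a,b,c;v)$, defined for $a\le b\le c$ and $v\in(0,1)$, with the following properties. For uniform $v$, $\Gamma(x_{i-1},x_i,x_{i+1};v)$ has the law of $x_i$ after one attempted move. For any two triples and any $v$,*

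$$\min(a-a',b-b',c-c')\le\Gamma(a,b,c;v)-\Gamma(a',b',c';v)\le\max(a-a',b-b',c-c').\tag{2.1}$$

*Proof.* The probability that the new position exceeds $z$ is

$$\int p(y-b)\mathbf 1_{z<y<c}\,dy\le\tfrac12\quad(z\ge b),\qquad 1-\int p(y-b)\mathbf 1_{a<y<z}\,dy\ge\tfrac12\quad(z<b).$$

By (H) it is nondecreasing in $(a,b,c)$. The quantile function $\Gamma$ of this law is therefore nondecreasing in $(a,b,c)$. It also commutes with adding a constant to $a,b,c$, and (2.1) follows. ∎

We call the use of common clocks and common variables $v$ the *quantile coupling*. It preserves order, so $P_t$ preserves increasing functions. It can also be used on a block of sites belonging to two different rings.

The second coupling makes particles coalesce. Give each particle $i\in\{1,\dots,M\}$ an independent Poisson process of points $(t,y,z)\in\mathbb R_+\times\mathbb R\times\mathbb R_+$ with Lebesgue intensity. At time $t$ the particle moves to $y$ if $x_{i-1}<y<x_{i+1}$ and $z<p(y-x_i)$. We call this the *target coupling*.

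**Lemma 2.2.** *The target coupling preserves order on $\Omega_{M,\rho}$.*

*Proof.* Let $x\le x'$, and suppose that $x_i$ moves to $y>x_i'$. Then $x'_{i-1}<y<x_{i+1}\le x'_{i+1}$ and $p(y-x_i')\ge p(y-x_i)>z$, so $x_i'$ also moves to $y$. The case where $x_i'$ moves below $x_i$ is symmetric. ∎

### 2.2. Fluctuations in equilibrium

Let $\rho_1,\dots,\rho_M\in[\frac12,42]$ have sum $\rho M$. Write $\mathbb E_0$ for expectation with respect to independent exponential variables $g_j$ of means $\rho_j$. Let $\nu$ be their law conditioned on $\sum g_j=\rho M$. If all $\rho_j$ are equal, then $\nu=\mu$.

**Lemma 2.3.** *Under $\nu$, any collection of at most $\lceil M/2\rceil$ gaps has a density bounded by $C$ times its unconditioned density. Consequently, suppose $|\chi_j(g)|\le1+g$, and put $S_J=\sum_{j\in J}(\chi_j(g_j)-\mathbb E_0\chi_j)$ for intervals $J$ of length at most $M$. Then*

$$\|S_J\|_{L^8(\nu)}\le C|J|^{1/2},\qquad\big\|\max_J|S_J|\big\|_{L^2(\nu)}\le CM^{1/2},\qquad\nu(|S_J|>a)\le Ce^{-c\min(a,\,a^2/|J|)}.$$

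*Proof.* A log-concave density on $\mathbb R$ with standard deviation $\sigma$ is at most $1/\sigma$ everywhere and at least $c/\sigma$ at its mean (see [7]). The ratio of densities in the statement is the density of the sum of the remaining gaps at some point, divided by the density of the full sum at its mean. It is thus at most $C$.

For the consequences, split the ring into two halves and apply the inequalities of Rosenthal, Doob and Bernstein to each. ∎

We call a process *stationary* if its gaps have law $\mu$.

**Lemma 2.4.** *For a stationary process with $\bar u(0)=0$,*

$$\mathbb P\Big(\sup_{t\le T}\|u(t)\|>B\Big)\le C\,\frac{M+T/M}{B^2}.\tag{2.2}$$

*For any initial configuration with $\|u(0)\|\le\omega$, the right side also bounds the probability that $\sup_{t\le T}\|u(t)\|>\omega+2B$.*

*Proof.* Lemma 2.3 gives $\|u_i(t)-u_j(t)\|_{L^8}\le C|i-j|^{1/2}$.

For $1\le s\le M^2$, put $\ell=\lceil\sqrt s\,\rceil$. Take tent-shaped probability weights $w_j$, supported within distance $\ell$ of $i$, with $|w_j-w_{j-1}|\le C\ell^{-2}$. The average $\sum w_ju_j$ is within $C\sqrt\ell$ of $u_i$ in $L^8$. By (1.2), its drift is $\sum(w_{j-1}-w_j)\varphi(g_j)$. The coefficients sum to zero, so this drift has $L^8$ norm at most $C\ell^{-3/2}$. The martingale part over time $s$ has $L^8$ norm at most $C\sqrt\ell$, by the Burkholder–Rosenthal inequality. Hence

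$$\|u_i(t+s)-u_i(t)\|_{L^8}\le Cs^{1/4}.$$

Now chain over the grids of mesh $2^k$ in space and $4^k$ in time, inside $[1,M]\times[0,M^2]$. At scale $k$ there are at most $C(M2^{-k})^3$ increments. Their maximum has $L^8$ norm at most $CM^{3/8}2^{k/8}$, and these bounds sum to $C\sqrt M$. The largest displacement within a unit time interval contributes $CM^{3/8}$. This proves (2.2) for $T=M^2$.

For general $T$, apply this on $\lceil T/M^2\rceil$ successive intervals, and apply Doob's inequality to $\bar u$, whose variance is at most $CT/M$.

For the last assertion, place the process between two stationary ones of initial average heights $\pm(\omega+B)$. ∎

## 3. Comparison with the heat equation

Write $\nabla U_j=U_j-U_{j-1}$, let $\Delta$ be the discrete Laplacian, and set $H_t=e^{tD(\rho)\Delta}$.

**Theorem 3.1.** *There is $\alpha_0>0$ with the following property. Let $0<\alpha\le\alpha_0$, $1\le L\le M$, $T\le M^3$ and $B>0$. Let $U$ be $M$-periodic with*

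$$\|\nabla^kU\|\le\alpha L^{1-k}\quad(k=1,2,3),$$

*and put $\eta=\alpha L^{-2}(\alpha M+M^{0.6})$. If $u(0)\le U$, then*

$$u(T)\le H_TU+C(T\eta+B)$$

*except with probability at most*

$$C\Big[\frac{M+T/M}{B^2}+\Big(1+\frac{\alpha T}{L^2}\Big)M^{-0.4}\Big].\tag{3.1}$$

*Likewise, $u(0)\ge U$ implies $u(T)\ge H_TU-C(T\eta+B)$, with the same exceptional probability.*

*Proof.* The symmetry $x_i\mapsto-x_{-i}$ exchanges the two statements, so we prove the first. We may assume that $M$ is large and $B\ge1$.

Set $U_t=H_tU$, which satisfies the same derivative bounds as $U$. Define

$$\rho_j=\rho+(\nabla U_t)_j,\qquad r_j=1/\rho_j,\qquad h_j=r_{j+1}-r_j,\qquad\beta=\alpha L^{-2}.$$

Then $\dot\rho_j=D(\rho)\Delta\rho_j$, and

$$|\rho_j-\rho|\le\alpha,\qquad |h_j|\le C\alpha/L,\qquad|\dot\rho_j|+|h_j-h_{j-1}|\le C\beta.$$

Let $\nu(g)\propto\exp(-\sum r_jg_j)$ be the density in Lemma 2.3. Let $\psi(y)=B^{-1}\psi_1(y/B)$, where $\psi_1$ is a fixed smooth probability density supported in $[-1,1]$. In the coordinates $(g,\bar u)$, consider the probability density

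$$f_t=\nu(g)\,\psi(\bar u-c_t),\qquad c_t=\bar U+2B+C_1\eta t,$$

with $C_1$ chosen below. We shall show that, for every increasing $F$ with values in $[0,1]$,

$$\int F\,(\partial_tf_t-\mathcal Lf_t)\,dx\ge-\epsilon,\qquad\epsilon=C\Big(\frac1{MB^2}+\beta M^{-0.4}+M^{-4}\Big).\tag{3.2}$$

**Step 1. The defect of $f_t$.** Moving $x_i$ by $s$ multiplies $\nu$ by $e^{h_is}$ and adds $s/M$ to $\bar u$. Expand $\psi$ to first order and group the terms of (1.1) by gaps. This gives

$$\partial_tf-\mathcal Lf=f\Big(\sum_jW_j(g_j)+\mathrm{const}\Big)-(C_1\eta+\Theta)\,\nu\psi'+\mathcal R,\qquad\|\mathcal R\|_{L^1}\le\frac C{MB^2},\tag{3.3}$$

where

$$W_j(g)=\frac{\dot\rho_j}{\rho_j^2}\,g+\int_0^gp(s)\big(2-e^{h_{j-1}s}-e^{-h_js}\big)\,ds,$$

$$\Theta=\frac1M\sum_j\Theta_j(g_j),\qquad\Theta_j(g)=\int_0^gs\,p(s)\big(e^{h_{j-1}s}-e^{-h_js}\big)\,ds.$$

Here and below, "const" may depend on $t$ but not on $x$. For small $\alpha_0$, (H) gives $|W_j'|\le C\beta$ and $|\Theta_j|\le C\alpha/L$.

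**Step 2. One-dimensional Stein equations.** Put

$$\tau_j(g)=\int_0^\infty\big(W_j(g+s)-\mathbb E_0W_j\big)e^{-r_js}\,ds.$$

Then

$$r_j\tau_j-\tau_j'=W_j-\mathbb E_0W_j,\qquad\tau_j(0)=0,\qquad|\tau_j'|\le C\beta.$$

Integration by parts gives $\mathbb E_0\tau_j=\operatorname{Cov}_0(W_j,g_j)=\rho_j\mathbb E_0[g_jW_j'(g_j)]$. Expanding the exponentials in $W_j'$, we obtain

$$\mathbb E_0\tau_j=\dot\rho_j+(h_j-h_{j-1})\rho_j^2D(\rho_j)+O(\alpha^2L^{-2}).$$

Also $h_j-h_{j-1}=-\rho_j^{-2}\Delta\rho_j+O(\alpha^2L^{-2})$. By the heat equation the leading terms cancel:

$$\mathbb E_0\tau_j=\big(D(\rho)-D(\rho_j)\big)\Delta\rho_j+O(\alpha^2L^{-2})=O(\alpha^2L^{-2}).\tag{3.4}$$

**Step 3. Writing the defect as a divergence.** Define

$$S=\frac{\sum_k\tau_k(g_k)}{\sum_k\rho_kg_k},\qquad y_j=\tau_j(g_j)-S\rho_jg_j.$$

We have $\sum y_j=0$ identically, and $y_j=0$ when $g_j=0$. Let $w$ be the vector field on $\Omega_{M,\rho}$ determined by $w_j-w_{j-1}=y_j$ and $\sum w_j=0$. It preserves $\bar u$ and is tangent to the boundary.

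Using $\sum g_j=\sum\rho_j$, we compute

$$-\operatorname{div}(fw)=f\sum_j(r_jy_j-\partial_{g_j}y_j)=f\Big(\sum_j(W_j-\mathbb E_0W_j)+G\Big),$$

where

$$G=\frac{\sum_j\rho_jg_j\,(\tau_j'(g_j)-S\rho_j)}{\sum_k\rho_kg_k}.$$

Let $\mathbf 1=(1,\dots,1)$ and $v=w+\Theta\mathbf 1$. Since $\Theta$ depends only on the gaps, (3.3) becomes

$$\partial_tf-\mathcal Lf=-\operatorname{div}\big(f\,(v+C_1\eta\mathbf 1)\big)-f\,(G+\mathrm{const})+\mathcal R.\tag{3.5}$$

**Step 4. The field points upwards.** Apply Lemma 2.3 with $a=M^{0.6}$. Outside an event $\mathcal E$ of probability at most $Ce^{-M^{0.1}}$, the following three statements hold.

- By (3.4), every partial sum of the $\tau_j(g_j)$ is $O(\eta)$. Hence $S=O(\eta/M)$ and $\|w\|\le C\eta$.
- We have $\mathbb E_0\Theta_j=b_\rho(h_{j-1}+h_j)+O(\alpha^2/L)$, with $b_\rho$ independent of $j$, and $\sum h_j=0$. Hence $|\Theta|\le C(\alpha^2+\alpha M^{-0.4})/L\le C\eta$.
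- $G$ is within $C\beta M^{-0.4}$ of a constant.

In addition, $|G|\le C\beta$ everywhere.

Choose $C_1$ so that $\|v\|\le C_1\eta/2$ outside $\mathcal E$, and put

$$\chi=\min\Big\{1,\Big(2-\frac{2\|v\|}{C_1\eta}\Big)_+\Big\},\qquad b=\chi v+C_1\eta\mathbf 1.$$

The field $b$ is Lipschitz and tangent to the boundary, and all its coordinates are nonnegative. The field $(1-\chi)v$ vanishes outside $\mathcal E$. Since $\eta\ge\beta M^{0.6}$, this field and its first derivatives are bounded by a fixed power of $M$. Therefore (3.5) reads

$$\partial_tf-\mathcal Lf=-\operatorname{div}(fb)+\mathrm{const}\cdot f+\mathcal R',\qquad\|\mathcal R'\|_{L^1}\le\epsilon/2.$$

Integrating over $\Omega_{M,\rho}$ shows that the constant is at most $\epsilon/2$ in absolute value.

For smooth increasing $F$, we have $-\int F\operatorname{div}(fb)=\int f\sum_i b_i\partial_iF\ge0$. A general increasing $F$ can be extended increasingly to $\mathbb R^M$ and mollified. This proves (3.2).

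**Step 5. Conclusion.** Apply (3.2) to $P_{T-t}F$ and use the symmetry of $\mathcal L$. Integrating in $t$ gives

$$\int P_TF\,f_0\,dx\le\int F\,f_T\,dx+T\epsilon.$$

By Lemma 2.3, under $f_t$,

$$U_t+C_1\eta t\le u\le U_t+C_1\eta t+4B$$

except with probability $CM/B^2$. Take for $F$ the indicator of the increasing event $\{u\not\le U_T+C_1\eta T+4B\}$. If the heights of $x$ are at most $U$, monotonicity of $P_TF$ yields $P_TF(x)\le CM/B^2+T\epsilon$. This is bounded by (3.1). ∎

**Remark 3.2.** Comparing a particle system with an evolving local equilibrium goes back to Yau [18]. Testing the defect against the backward semigroup appears in Menegaki and Mouhot [13], and monotone barriers were used for mixing times by Caputo, Martinelli and Toninelli [2]. In the proof above, increasing test functions let us absorb the microscopic part of the defect into a small drift. No local spectral gap is needed.

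## 4. Exponential decay of the oscillation

From now on $X$ is the process on $\Omega_{N,1}$, $u$ is its height, and $N$ is large.

### 4.1. A one-sided modulus of continuity

An arbitrary configuration need not be close to a smooth profile. We show that it becomes so, by a pathwise version of the doubling of variables of Kružkov [10].

**Proposition 4.1.** *Let $\kappa$ exceed a suitable constant, and let $R\le N/20$ and $L$ be positive integers. Suppose*

$$0<\omega\le40R,\qquad L\ge\max(R,\kappa^4\omega,\kappa^{10}).$$

*Put $M=\lceil\kappa L\rceil$ and $T_1=M^2$. If $\|u(0)\|\le\omega$, then $v=u(T_1)$ satisfies $\|v\|\le2\omega$ and*

$$v_j-v_i\le\omega\,\frac{j-i}R+\frac{C\omega}\kappa\qquad(i\le j\le i+R),\tag{4.1}$$

*except with probability at most*

$$C\,\frac NR\Big[\frac{N+M^2/N+\kappa^2M}{\omega^2}+M^{-0.4}\Big].$$

*Proof.* By a union bound over $O(N/R)$ translates, it suffices to treat $-R\le i\le j\le R$.

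**Step 1. Two auxiliary processes.** Let $\rho=1+\omega/R$. Let $Y$ be stationary on $\Omega_{M,\rho}$, with initial average height zero.

Choose an $M$-periodic function $0\le U\le3\omega$, equal to $3\omega$ on $[-8L,8L]$ and supported in $[-9L,9L]$ modulo $M$, with $\|\nabla^kU\|\le C\omega L^{-k}$ for $k\le3$. Start a process $Z$ on $\Omega_{M,\rho}$ from

$$Z_i(0)=\max(Y_i(0),\rho i+U_i).$$

Run $Y$ and $Z$ in the quantile coupling, so that $Z\ge Y$. On $J=[-8R,8R]$, let $X$ use the same clocks and quantiles. This is possible because the sites of $J$ are distinct on both rings.

Apply Theorem 3.1 with $\alpha=C\omega/L$ and $B=\omega/\kappa$. The heat kernel at time $M^2$ is at most $C/M$, so $H_{T_1}U\le C\omega/\kappa$. Moreover

$$T_1\eta\le C\omega\,(\kappa^3\omega/L+\kappa^{2.6}L^{-0.4})\le C\omega/\kappa.$$

Together with Lemma 2.4, this shows that outside an event of the allowed probability,

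$$\sup_{t\le T_1}\|u(t)\|\le2\omega,\qquad\sup_{t\le T_1}\max_i|Y_i(t)-\rho i|\le\frac\omega\kappa,\qquad Z_j(T_1)\le\rho j+\frac{C\omega}\kappa\ \text{ for all }j.$$

We assume these bounds. In particular $X_i-Y_i$ stays within $3\omega$ of $-\omega i/R$.

**Step 2. A preserved inequality.** Set

$$a_j=\min(X_j-Z_j,\,5\omega),\qquad b_i=\max(X_i-Y_i,\,-5\omega).$$

We claim that, up to time $T_1$,

$$a_j\le b_i\qquad\text{for all }i\le j\text{ in }J.\tag{4.2}$$

Three cases hold at all times. If $i=j$, use $Z\ge Y$. If $i=-8R$, then $b_i\ge5\omega$. If $j=8R$, then $a_j\le X_j-Y_j\le-5\omega$.

At time zero, (4.2) follows from

$$X_j-X_i+Y_i\le(j-i)+\rho i+3\omega\le\rho j+3\omega\le Z_j.$$

Now suppose an interior site $k$ is updated. By (2.1), the new $a_k$ is at most the old $\max(a_{k-1},a_k,a_{k+1})$. This is at most $b_i$ for every $i<k$. Similarly, the new $b_k$ is at least the old $\min(b_{k-1},b_k,b_{k+1})$, which is at least $a_j$ for every $j>k$. Thus (4.2) is preserved.

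For $|i|,|j|\le R$ the truncations are inactive, since $X_j-Z_j\le4\omega$ and $X_i-Y_i\ge-4\omega$. At time $T_1$ we conclude that

$$X_j-X_i\le Z_j-Y_i\le\rho(j-i)+C\omega/\kappa,$$

which is (4.1). ∎

Let $r=\lfloor R/\kappa\rfloor$, assumed large. Take probability weights $\zeta_l$ on $\{0,\dots,r\}$ whose $k$-th differences are at most $Cr^{-1-k}$ for $k\le3$, and put $v_i^\pm=\sum_l\zeta_lv_{i\mp l}$. Both $v^+$ and $v^-$ have the same average as $v$. By (4.1),

$$v^--\frac{C\omega}\kappa\le v\le v^++\frac{C\omega}\kappa,\qquad\|\nabla^kv^\pm\|\le C\omega r^{-k}\quad(k\le3).\tag{4.3}$$

On the ring of size $N$, the spectral gap of $D\Delta$ is

$$\lambda=2D\big(1-\cos\tfrac{2\pi}N\big)\sim\frac{4\pi^2D}{N^2}.$$

For $s\ge N^2$, Fourier expansion gives

$$\|H_sv-\bar v\|\le Ce^{-\lambda s}\|v\|,\qquad\|\nabla H_sv\|\le C\|v\|/N.\tag{4.4}$$

If the first Fourier mode of $H_sv$ is removed together with its average, the remainder is at most $Ce^{-3\lambda s}\|v\|$.

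### 4.2. Contraction by a constant factor

**Proposition 4.2.** *There are a constant $\theta_0>0$ and a time $t_0\le CN^2$ with the following property. If $1\le\omega\le N$ and $\operatorname{osc}u(0)\le2\omega$, then*

$$\mathbb P\big(\operatorname{osc}u(t_0)>2(1-\theta_0)\omega\big)\le C\big(N\omega^{-2}+N^{-0.4}\big).$$

*Proof.* After a translation, $\|u(0)\|\le\omega$. We shall fix a large constant $\kappa$ and then a small constant $\theta$.

Apply Proposition 4.1 with $R=\lfloor N/20\rfloor$ and $L=\lceil\kappa^4N\rceil$. Put $B=\theta\omega/\kappa$. By Lemma 2.4 we may also assume $\|v\|\le\omega+2B$. By (4.3), $v$ lies between the two profiles

$$U^\pm=\theta\,(v^\pm\pm C\omega/\kappa)\pm(1-\theta)(\omega+2B).$$

They satisfy the hypothesis of Theorem 3.1 at scale $r$, with $\alpha=C\theta\omega/r$. This is at most $\alpha_0$ if $\theta$ is small in terms of $\kappa$.

Run for a further time $s=\kappa N^2$. Then $e^{-\lambda s}\le C/\kappa$ and $s\eta\le C_\kappa\theta\omega(\theta+N^{-0.4})$. By Theorem 3.1 and (4.4),

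$$\operatorname{osc}u(T_1+s)\le2(1-\theta)\omega+\theta\omega\Big(\frac C\kappa+C_\kappa(\theta+N^{-0.4})\Big),$$

where $C$ does not depend on $\kappa$. Choose $\kappa$ and then $\theta$ so that the last bracket is at most $1$ for large $N$. Take $\theta_0=\theta/2$ and $t_0=T_1+s$. All the exceptional probabilities are $O(N\omega^{-2}+N^{-0.4})$. ∎

### 4.3. The sharp rate

Fix $\delta\in(0,\frac1{100})$, and set

$$\kappa=N^\delta,\qquad R=L=\lfloor N^{1-2\delta}\rfloor,\qquad s=\frac{\delta\log N}{2\lambda}.$$

Then $T_1=O(N^{2-2\delta})$, $r\asymp N^{1-3\delta}$ and $e^{-\lambda s}=N^{-\delta/2}$.

**Proposition 4.3.** *Suppose $N^{1/2+2\delta}\le\omega\le N^{1-14\delta}$ and $\operatorname{osc}u(0)\le2\omega$. With probability $1-O(N^{-\delta})$,*

$$\|u(T_1+s)-H_su(T_1)\|\le C\omega N^{-\delta},\qquad\operatorname{osc}u(T_1+s)\le C\omega N^{-\delta/2}.\tag{4.5}$$

*Proof.* Translate so that $\|u(0)\|\le\omega$. Proposition 4.1 applies, and its exceptional probability is $O(N^{-\delta})$.

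From time $T_1$, apply Theorem 3.1 to the profiles $v^\pm\pm C\omega/\kappa$ of (4.3), at scale $r$, with $\alpha=C\omega/r$ and $B=\omega N^{-\delta}$. The probability (3.1) is $O(N^{-\delta})$, and

$$s\eta\le C\omega\log N\,\big(\omega N^{-1+12\delta}+N^{-0.4+9\delta}\big)\le C\omega N^{-\delta}.$$

Finally, (4.4) gives $\|H_sv^\pm-H_sv\|\le C\omega r/N$. This proves the first inequality in (4.5). The second follows from the first and (4.4). ∎

## 5. Coupling from the equilibrium scale

We now place $X$ between two stationary processes and show that the area between them vanishes. This strategy is due to Lacoin [11]; see [1] for continuous variables.

The area is a martingale, and we control it through a concave solution of a one-dimensional Poisson equation. That method comes from Chen and Wang [3]. For jump generators, see Cheng, Li and Wu [4, Sections 3 and 5].

**Proposition 5.1.** *Let $K=(\log N)^{1/10}$. Uniformly over configurations with $\operatorname{osc}u(0)\le2K\sqrt N$,*

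$$\|\mathbb P(g(2K^5N^2)\in\cdot)-\mu\|_{TV}\longrightarrow0.$$

*Proof.* Translate so that $\|u(0)\|\le K\sqrt N$. Take a stationary configuration of average height zero, and translate it by $\pm2K\sqrt N$ to obtain $Y^\pm(0)$. By Lemma 2.3, $Y^-(0)\le X(0)\le Y^+(0)$ with probability $1-o(1)$.

Run the three processes in the target coupling. By Lemma 2.2 it suffices to show that $Y^+$ and $Y^-$ coalesce by time $2K^5N^2$, with probability $1-o(1)$. Write

$$\xi_i=Y_i^+-Y_i^-\ge0,\qquad A=\sum_{i=1}^N\xi_i.$$

By (1.2), $A$ is a martingale, and $A(0)=4KN^{3/2}$. In this proof $g_i$ denotes the gaps of $Y^-$, and

$$m_i=\min\{1,\max(g_i,g_{i+1})\}.$$

**Step 1. Jumps of the area.** For a mark $z$, let $a=a(z)$ be the half-length of the interval $\{p>z\}$. Up to endpoints, particle $i$ accepts exactly the targets in

$$\big(\max(x_{i-1},x_i-a),\ \min(x_{i+1},x_i+a)\big).$$

Fix a nontrivial interval of marks on which $a(z)$ stays in a compact subset of $(0,\infty)$. These marks change $A$ by at most a constant $C_2$. Let $Q$ be the quadratic variation rate of $A$ due to these marks. We claim that

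$$Q\ge c\sum_im_i^2\min(\xi_i,m_i).\tag{5.1}$$

Fix one of these marks and a pair $i,i+1$. Put $m=\min(g_{i+1},a)$.

Suppose first that $\xi_i\ge m/4$. Every target for particle $i$ in $(Y_i^-+m/2,\,Y_i^-+m)$ moves $Y^-$. It changes $A$ by at least $m/4$ in absolute value, whether or not $Y^+$ accepts it. The contribution to $Q$ is at least $cm^3$. The case $\xi_{i+1}\ge m/4$ is symmetric.

Suppose now that both discrepancies are less than $m/4$. In either copy, the right endpoint of the acceptance interval of $i$ and the left endpoint of that of $i+1$ have sum $x_i+x_{i+1}$. Both endpoints are larger in $Y^+$ than in $Y^-$. The two intervals between corresponding endpoints thus have total length $\xi_i+\xi_{i+1}$. A target in either interval moves exactly one copy, by at least $m/2$. The contribution is at least $m^2(\xi_i+\xi_{i+1})/4$.

Summing over pairs and integrating over marks proves (5.1).

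**Step 2. Good times.** Let $n=\lceil N^{0.001}\rceil$. Call a time *good* if the following hold.

1. The heights of $Y^+$ and $Y^-$ have oscillation at most $K\sqrt N$.
2. Any $n$ consecutive gaps of $Y^-$ have sum at most $2n$, and at least $n/4$ of them are at least $1$.
3. All $m_i$ are at least $N^{-0.51}$, and at most $N^{0.41}$ of them are smaller than $N^{-0.3}$.

By Lemma 2.3, $\mu(m_i<y)\le Cy^2$. The same lemma and stationarity show that each fixed time is good with probability $1-o(1)$, uniformly in that time.

Consider a good time at which $N^{-0.53}\le A\le A_*:=K^2N^{3/2}$. Then

$$\max_i\xi_i\le A/N+2K\sqrt N\le3K^2\sqrt N.$$

Call $j$ *large* if $\xi_j\ge3n$, and *small* otherwise. If $j$ is large and $j<i\le j+n$, then $\xi_i\ge Y_j^+-Y_i^-\ge n$. At least $n/4$ of these indices have $m_i=1$. Each index $i$ arises from at most $n$ values of $j$, so (5.1) gives $Q\ge c\,\#\{j\text{ large}\}$.

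For small $j$ we have $\min(\xi_j,m_j)\ge\xi_jm_j/(3n)$. Consequently

$$Q\ge\frac c{K^2\sqrt N}\sum_{j\text{ large}}\xi_j+\frac cn\sum_{j\text{ small}}m_j^3\,\xi_j.\tag{5.2}$$

The small sites carry area at most $3nN$. Those among them with $m_j<N^{-0.3}$ carry at most $3nN^{0.41}$. For $A<1$, (5.1) gives directly

$$Q\ge cN^{-1.02}\min(A,N^{-0.51})\ge cN^{-1.55}.$$

Combining these observations with (5.2), we get $Q\ge q(A)$ for the nondecreasing function

$$q(y)=c\begin{cases}N^{-1.55}\max(y,1),&0\le y<N^{0.42},\\ N^{-0.91}\,y,&N^{0.42}\le y<N^{1.01},\\ y/(K^2\sqrt N),&y\ge N^{1.01}.\end{cases}$$

**Step 3. The area becomes small.** Define

$$\Phi(A)=\int_0^{A_*+C_2}\frac{\min(A,y)}{q((y-C_2)_+)}\,dy.$$

This function is nonnegative and concave, and

$$\Phi\le C(N^{1.97}+N^{1.92}+K^4N^2)\le CK^4N^2.$$

For $A\le A_*$ and $|y-A|\le C_2$, we have $\Phi''(y)\le-1/q(A)$ almost everywhere.

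Let $\sigma$ be the exit time of $A$ from $(N^{-0.53},A_*)$. Since $A$ is a martingale, the drift of $\Phi(A)$ is always nonpositive. At good times before $\sigma$ it is at most $-Q/(2q(A))\le-1/2$. The expected amount of good time before $\sigma$ is therefore at most $CK^4N^2$.

Put $T=K^5N^2$. The expected amount of bad time in $[0,T]$ is $o(T)$, so $\mathbb P(\sigma>T)=o(1)$. The probability of exiting above $A_*$ is at most $A(0)/A_*=o(1)$. Hence the event

$$\mathcal G=\{\sigma\le T,\ A(\sigma)\le N^{-0.53}\}$$

has probability $1-o(1)$.

**Step 4. Exact coalescence.** Let $I=[T,T+N^{0.52}]$. By the endpoint identity of Step 1, applied to every mark, moves made by only one copy occur at total rate at most $CA$.

For $t\ge T$, optional stopping gives $\mathbb E[A(t)\mathbf 1_{\mathcal G}]\le N^{-0.53}$. Thus, with probability $1-o(1)$, every move during $I$ is common to $Y^+$ and $Y^-$.

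Particle $i$ of $Y^-$ moves at rate at least $cm_i$. With probability $1-o(1)$, at least half of $I$ consists of good times, and then each integrated rate is at least $cN^{0.01}$. The probability that this happens and some particle does not move is at most $Ne^{-cN^{0.01}}$.

So with probability $1-o(1)$ every particle makes a common move during $I$, and no other kind of move occurs. Then $Y^+=Y^-$ at the end of $I$. ∎

## 6. Cutoff and the choice of the step law

### 6.1. The cutoff theorem

**Theorem 6.1.** *Assume (H), and put $t_N=N^2\log N/(8\pi^2D)$. For every $\gamma\in(0,1)$,*

$$d_N\big((1-\gamma)t_N\big)\longrightarrow1,\qquad d_N\big((1+\gamma)t_N\big)\longrightarrow0.$$

*In particular (1.3) holds.*

*Proof.* Fix $\delta\in(0,\frac1{100})$, and take $T_1$ and $s$ as in Section 4.3. Note that $t_N\sim\log N/(2\lambda)=s/\delta$, and recall that $d_N$ is nonincreasing.

**Upper bound.** Every configuration has $\operatorname{osc}u\le N$. We reduce a deterministic bound $2\omega$ on the oscillation in three stages, using the Markov property between successive applications of the propositions.

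1. Apply Proposition 4.2 until $\omega\le N^{1-14\delta}$. This takes $O(\delta\log N)$ applications, whose failure probabilities sum to $o(1)$.
2. Apply Proposition 4.3 until $\omega\le N^{1/2+2\delta}$. Each application multiplies $\omega$ by $CN^{-\delta/2}$, so at most $1/\delta$ are needed. They take time at most $(1+o(1))t_N$, and fail with total probability $o(1)$.
3. Apply Proposition 4.2 until $\omega\le K\sqrt N$. Again $O(\delta\log N)$ applications suffice. The terms $N\omega^{-2}$ form a geometric series, so the total failure probability is $O(K^{-2}+N^{-0.4}\log N)=o(1)$.

Proposition 5.1 then applies, and it takes time $2K^5N^2=o(t_N)$. Hence $d_N((1+C\delta)t_N)\to0$, with $C$ independent of $\delta$.

**Lower bound.** Say that $u$ is *$m$-sinusoidal* if, for some $b$ and $\vartheta$,

$$\max_i\big|u_i-b-m\cos(2\pi i/N+\vartheta)\big|\le m/100.$$

Suppose $u(0)$ is $m$-sinusoidal, with $N^{1/2+2\delta}\le m\le N^{1-15\delta}$. Apply Theorem 3.1 up to time $T_1$ to this sinusoid shifted by $\pm m/100$, with $L=N$, $\alpha=Cm/N$ and $B=mN^{-\delta}$.

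Since $\lambda T_1=o(1)$ and $T_1\eta=o(m)$, the profile $u(T_1)$ is within $m/50$ of the same sinusoid with probability $1-o(1)$. Its first Fourier mode then has amplitude $m'\in[m/2,2m]$. So $H_su(T_1)$ is within $CmN^{-3\delta/2}$ of a constant plus a sinusoid of amplitude $m'N^{-\delta/2}$.

Now use (4.5) with $\omega=2m$. With probability $1-o(1)$, uniformly in the initial configuration, $u(T_1+s)$ is $m'N^{-\delta/2}$-sinusoidal.

Start from $u_i(0)=N^{1-15\delta}\cos(2\pi i/N)$, which is an admissible configuration for large $N$. Repeat the preceding argument $k=\lfloor1/\delta\rfloor-36$ times. With probability $1-o(1)$, the final amplitude is at least

$$2^{-k}N^{1-15\delta-k\delta/2}\ge2^{-k}N^{1/2+3\delta}.$$

Under $\mu$, Lemma 2.3 gives $\operatorname{osc}u\le N^{1/2+\delta}$ with probability $1-o(1)$. Thus $d_N(k(T_1+s))\to1$. Moreover $k(T_1+s)\ge(1-37\delta-o(1))t_N$.

Taking $\delta$ small in terms of $\gamma$ proves both assertions. ∎

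### 6.2. Examples

**Example 6.2 (uniform steps).** If $p$ is uniform on $[-a,a]$, then

$$D=D_a:=\frac{1-e^{-a}(1+a+a^2/2)}{a}.$$

The simulations of [9] use $a=2.5$, for which $D_a\approx0.182$. Theorem 6.1 then gives a mixing time of about $0.069\,N^3\log N$ attempted moves.

**Example 6.3 (the fastest step law).** Every density satisfying (H) is a mixture of uniform densities on intervals $[-a,a]$. Since $D$ is linear in $p$, its maximum over the class (H) is $\max_aD_a$, attained by a uniform law. Numerically, the maximizer is $a\approx3.38$ mean free gaps, with $D_a\approx0.194$. The corresponding equilibrium acceptance rate tends to $(1-e^{-a})/a\approx0.29$.
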